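\documentclass{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\def\mean{\text{\sf E}}
\def\prob{\text{\sf Pr}}
\def\KL{\text{\sf K}}
\def\Bh{\text{\sf B}}
\def\He{\text{\sf H}}
\def\Reals{\mathbb{R}}
\def\cY{\mathcal{Y}}
\def\dd{\mathrm{d}}
\def\tp{^{\top}}
\def\ip#1{\langle #1\rangle}
\def\est#1{\widehat{#1}}
\def\rx{\varepsilon}

\begin{document}

\begin{center}
  {\Large\bf Gaussian comparison for likelihoods with bounded curvature,
    and high dimensional Lasso with multiple or hidden linear covariates}
  \\[1em]
  Short title: Gaussian comparison for likelihoods
  \\[1em]
  Claude. Autonomous unpublished manuscript
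\end{center}

\begin{abstract}
  We consider statistical models whose observed information is bounded
  above by the identity. The class is closed under hiding or corrupting
  any part of the data, and it requires neither independent observations
  nor a concave or Lipschitz log-likelihood. For every such model and
  every parameter set $K$, the Bhattacharyya risk of maximum likelihood
  is at most five times the minimax regret of the Gaussian location model
  on $K$, and hence at most five times the Gaussian width of $K$. A
  matching lower bound identifies the worst-case risk over the class, up
  to universal constants, for every compact $K$. The upper bound extends
  to arbitrary penalties and misspecified models. It rests on a comparison
  theorem for semiconvex random fields that assumes one exponential moment
  at each point and no bound on increments. We obtain oracle inequalities
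  for Lasso with multiple linear combinations of covariates and with
  hidden variables, with no bound on the parameter domain.
\end{abstract}

\section{Introduction}

The theory of regularized regression is most complete when the loss is a
convex function of one linear combination of observed covariates
\cite{brt}. Chi \cite{chi} asked what survives when the loss depends on
$k$ linear combinations, or when the covariates are hidden, so that the
likelihood is an integral. He bounded the Lipschitz coefficient of the
centered loss through a multivariate comparison theorem for Rademacher
averages. The resulting tuning parameters grow exponentially in $k$, and
they grow with the diameter of the parameter domain.

Better multivariate comparison theorems have since been found
\cite{vdg,maurer,fr}, and several latent variable models have been
analyzed one at a time \cite{sbg,meynet,nguyen}. These arguments need
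independent observations and control of the gradient of the loss, which
for latent variable models is usually obtained by bounding the
parameters. The general theory of maximum likelihood uses bracketing
entropy \cite{ws}, or a countable cover adapted to the likelihood
\cite{bc,zhang,bhll,cb,bk}, or a complexity that depends on the model and
on the true law \cite{gm}. In each case the main quantity has to be
estimated again when the way of observing the data changes. In the
Gaussian location model, by contrast, the relevant quantities are
geometric and well understood.

We show that the Gaussian quantities control a large class of models. Call
a family of densities $p_\theta$, $\theta\in\Reals^d$, \emph{smooth} if
$$
\theta\mapsto \ln p_\theta(y)+|\theta|^2/2\quad\text{is convex for each } y.
$$
Here $y$ is the entire data set, and any other bound on the curvature is
reduced to this one by a linear change of parameter. A smooth family stays
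smooth when variables are hidden, censored, permuted or corrupted. For
$K\subset\Reals^d$, let
$$
W(K)=(2\pi)^{-d/2}\int \sup_{\theta\in K}e^{-|z-\theta|^2/2}\,\dd z
$$
be the Wills functional. Its logarithm is the minimax regret of the
Gaussian location model on $K$ and is at most the Gaussian width $w(K)$.
Mourtada \cite{mourtada} determined its order for every $K$. Our main
result is that in every smooth family, if the true parameter $\theta_*$
lies in $K$ and $\est\theta$ maximizes the likelihood over $K$, then
\begin{equation}\label{eq:intro}
  \mean\Bigl[-\ln\int\sqrt{p_{\theta_*}\,p_{\est\theta}}\,\Bigr]
  \le 5\min\bigl\{\ln W(K),\ \mathrm{diam}(K)^2\bigr\}.
\end{equation}
For example, for $N$ i.i.d.\ observations, each with observed information
at most $\beta I$, the squared Hellinger risk is at most
$5w(K)\sqrt{\beta/N}$. For every compact $K$, we construct a way of
observing a hidden Gaussian vector for which \eqref{eq:intro} is attained
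up to universal constants. We also show that the minimax regret of every
smooth family on $K$ is at most $3\ln W(K)$. The closest earlier regret
bound we know is that of Miyaguchi and Yamanishi \cite{my}, for smooth
logarithmic losses on $\ell_1$ balls.

The tool is a comparison theorem, given in Section \ref{sec:compare}. If
$F$ is a random function such that $F(\theta)+|\theta|^2/2$ is convex and
$\mean e^{F(\theta)}\le1$ at each $\theta$, then
$\mean\exp\sup_K F\le W(K)^3$. When $F(\theta)+|\theta|^2/2$ is linear,
this gives Talagrand's comparison theorem for subgaussian vectors
\cite{talagrand}, which has recently received several new proofs and
refinements \cite{liu,vh,st,info}. Those results assume bounds on the
increments of the process. A log-likelihood ratio need not satisfy such
bounds, but it always has the exponential moment that we require.

The proof combines three known ideas. Replacing a parameter by an unbiased
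random approximation, and trading description length against variance, is
Maurey's method as adapted to likelihoods by Barron, Huang, Li and Luo
\cite{bhll}. Writing a Gaussian supremum as an integral of estimation
errors is the area identity of Zadik \cite{zadik}; see also
\cite{pz,info}. Removing bias by stopping a convergent sequence at a
random time is due to McLeish \cite{mcleish} and Rhee and Glynn
\cite{rg}. We apply the last device to the posterior mean in a Gaussian
channel. This produces, for any set or penalty, an unbiased approximation
whose cost is within a constant factor of the Gaussian regret.

Section \ref{sec:lik} contains the bounds for smooth families and the
lower bound. Section \ref{sec:reg} applies them to Lasso with $k$ linear
combinations of covariates. There the tuning parameter depends on $k$ only
through a logarithm, and the responses may be dependent and partly hidden.
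Section \ref{sec:hidden} treats the hidden covariate model of \cite{chi},
where the curvature bound is applied one coordinate at a time and an
elementary approximation suffices. Auxiliary proofs are in the Appendix.
Unlike \cite{chi}, we treat only the likelihood loss. We need the
curvature bound on the whole parameter space, and we do not address the
computation of the estimators.

\subsection{Notation}
The Euclidean norm is $|\cdot|$, $\xi$ is a standard Gaussian vector,
$\varphi$ is its density, and $w(K)=\mean\sup_{\theta\in K}\ip{\xi,\theta}$.
A \emph{penalty} is a function $f:\Reals^d\to(-\infty,\infty]$ that is
finite somewhere. Put
$$
W(f)=\int\sup_\theta\varphi(z-\theta)e^{-f(\theta)}\,\dd z
=\mean\exp\sup_\theta\bigl\{\ip{\xi,\theta}-|\theta|^2/2-f(\theta)\bigr\}.
$$
This is $W(K)$ when $f=0$ on $K$ and $f=\infty$ elsewhere. For probability
laws $P$, $Q$ with densities $p$, $q$, write
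$$
\KL(P,Q)=\int p\ln\frac pq,\qquad \Bh(P,Q)=-\ln\int\sqrt{pq},\qquad
h^2(P,Q)=1-\int\sqrt{pq}.
$$
Then $h^2\le\Bh\le\KL/2$, $h$ is a metric, and $\Bh$ is additive over
independent observations. Mutual information is denoted by
$I(\cdot\,;\cdot)$. Sample spaces are standard Borel, measures are
$\sigma$-finite, functions of $(\theta,y)$ are jointly measurable, and
estimators defined by optimization are assumed to exist and be measurable.

\section{Comparison theorems for semiconvex fields}\label{sec:compare}

Let $(\cY,\mu)$ be a measure space and $\kappa\ge0$. When $\mu$ is a
probability measure, a function $F(\theta,y)$ is a random field indexed by
$\theta$.

\begin{theorem}\label{thm:compare}
  Let $F:\Reals^d\times\cY\to\Reals$. Suppose that
  $\theta\mapsto F(\theta,y)+\kappa|\theta|^2/2$ is convex for each $y$,
  and that $\int e^{F(\theta,y)}\mu(\dd y)\le1$ for each $\theta$. Then
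  for every penalty $f$,
  \begin{equation}\label{eq:compare}
    \int\exp\sup_\theta\bigl\{F(\theta,y)-(2+\kappa)f(\theta)\bigr\}\,\mu(\dd y)
    \le W(f)^{2+\kappa}.
  \end{equation}
\end{theorem}

For the statistical applications, the two hypotheses have to be placed on
different fields.

\begin{theorem}\label{thm:compare2}
  Let $F,G:\Reals^d\times\cY\to\Reals$, with $F$ continuous in $\theta$.
  Suppose that $\int e^{G(v,y)}\mu(\dd y)\le1$ for each $v$, and that for
  each $\theta$ and $y$ there is $g\in\Reals^d$ with
  \begin{equation}\label{eq:parabola}
    G(v,y)\ge F(\theta,y)+\ip{g,v-\theta}-\kappa|v-\theta|^2/2,
    \qquad\text{all } v\in\Reals^d.
  \end{equation}
  Then \eqref{eq:compare} holds for every penalty $f$.
\end{theorem}

A finite convex function is continuous and has a subgradient at each
point. Hence Theorem \ref{thm:compare} is the case $G=F$ of Theorem
\ref{thm:compare2}. To evaluate the right hand side we use a known
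inequality \cite{mcmullen,vitale}, whose short proof is recalled in the
Appendix.

\begin{lemma}\label{lemma:wills}
  $\ln W(f)\le\mean\sup_\theta\{\ip{\xi,\theta}-f(\theta)\}$. In
  particular, $\ln W(K)\le w(K)$.
\end{lemma}

For instance, let $\mean e^{\ip{X,\theta}}\le e^{|\theta|^2/2}$ for all
$\theta$ and let $K$ be bounded. Apply Theorem \ref{thm:compare} to
$F(\theta)=\ip{X,\theta}-|\theta|^2/2$ on $aK$, use Jensen's inequality,
and let $a\downarrow0$. This gives $\mean\sup_K\ip{X,\theta}\le3w(K)$,
the subgaussian comparison mentioned in the Introduction.

\subsection{Proofs}

The main step is the construction of an unbiased approximation.

\begin{lemma}\label{lemma:round}
  Let $\vartheta$ be a random vector with finitely many values, at each of
  which $f$ is finite. There is a square integrable random vector $V$
  with $\mean(V\mid\vartheta)=\vartheta$ and
  $$
  I(\vartheta;V)+\frac\kappa2\,\mean|V-\vartheta|^2
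  \le(2+\kappa)\bigl[\ln W(f)+\mean f(\vartheta)\bigr].
  $$
\end{lemma}

\begin{proof}
  Let $T$ be the set of values of $\vartheta$. Let
  $Z_t=t\vartheta+\zeta_t$, where $\zeta$ is a standard Brownian motion
  independent of $\vartheta$. For $s>0$ put
  $$
  m_s=\mean(\vartheta\mid Z_t,\,t\le s^2),\qquad
  \rx(s)=\mean|m_s-\vartheta|^2,\qquad
  i(s)=I(\vartheta;\,Z_t,\,t\le s^2).
  $$
  The endpoint $Z_{s^2}$ is sufficient for $\vartheta$, and
  $(\vartheta,Z_{s^2}/s)$ has the law of $(\vartheta,s\vartheta+\xi)$ with
  $\xi$ independent of $\vartheta$. Thus $\rx(s)$ is the least mean square
  error for estimating $\vartheta$ from $s\vartheta+\xi$, and
  $i(s)=I(\vartheta;s\vartheta+\xi)$. The identity of Guo, Shamai and
  Verd\'u \cite{gsv} states that
  \begin{equation}\label{eq:immse}
    i'(s)=s\,\rx(s).
  \end{equation}
  Since $T$ is finite, the nearest point estimator shows that
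  $\rx(s)=O(e^{-cs^2})$ for some $c>0$. So all the integrals below
  converge absolutely. Let $J=\int_1^\infty\rx(s)\,\dd s$.

  \medskip\noindent{\it Step 1.} We show that
  \begin{equation}\label{eq:area}
    i(1)+J/2\le\ln W(f)+\mean f(\vartheta).
  \end{equation}
  Define
  $$
  \Gamma(s)=\max_{v\in T}\bigl\{\ip{\xi,v-\vartheta}-s|v-\vartheta|^2/2-f(v)\bigr\},
  $$
  and let $v_s$ be the first maximizer in a fixed ordering of $T$. It
  maximizes $\ip{s\vartheta+\xi,v}-s|v|^2/2-f(v)$, so it is a function of
  $s\vartheta+\xi$. Therefore $\mean|v_s-\vartheta|^2\ge\rx(s)$. The
  function $\Gamma$ is continuous and piecewise affine, with slope
  $-|v_s-\vartheta|^2/2$, and it equals $-f(\vartheta)$ for large $s$.
  Hence
  $$
  \mean\Gamma(1)+\mean f(\vartheta)
  =\frac12\int_1^\infty\mean|v_s-\vartheta|^2\,\dd s\ge J/2 .
  $$
  Let $Z=\vartheta+\xi$ have density $r$, and let
  $\psi(z)=\max_{v\in T}\varphi(z-v)e^{-f(v)}$. Then
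  $\Gamma(1)=\ln[\psi(Z)/\varphi(\xi)]$ and
  $i(1)=\mean\ln[\varphi(\xi)/r(Z)]$. By Jensen's inequality,
  $$
  \mean\Gamma(1)+i(1)=\mean\ln\frac{\psi(Z)}{r(Z)}\le\ln\int\psi\le\ln W(f).
  $$
  The last two displays give \eqref{eq:area}.

  \medskip\noindent{\it Step 2.} Let $\sigma$ be independent of
  $(\vartheta,\zeta)$, with $\prob\{\sigma>s\}=1/s$ for $s\ge1$. Define
  $$
  V=\sigma m_\sigma-\int_1^\sigma m_s\,\dd s .
  $$
  With $\Delta_s=m_s-\vartheta$, this reads
  $V-\vartheta=\sigma\Delta_\sigma-\int_1^\sigma\Delta_s\,\dd s$. Since
  $\sigma$ has density $s^{-2}$,
  $$
  \mean(V-\vartheta\mid\vartheta,\zeta)
  =\int_1^\infty s\Delta_s\,\frac{\dd s}{s^2}-\int_1^\infty\Delta_s\,\frac{\dd s}s=0 .
  $$
  For $s'\le s$, the difference $m_{s'}-m_s$ is a function of
  $(Z_t,\,t\le s^2)$ and so is orthogonal to $\Delta_s$. Thus
  $\mean\ip{\Delta_{s'},\Delta_s}=\rx(s)$, and
  $$
  \mean(|V-\vartheta|^2\mid\sigma)
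  =\sigma^2\rx(\sigma)-2\sigma(\sigma-1)\rx(\sigma)
  +2\int_1^\sigma(s-1)\rx(s)\,\dd s .
  $$
  Averaging over $\sigma$,
  $$
  \mean|V-\vartheta|^2=\int_1^\infty
  \Bigl[\frac{2s-s^2}{s^2}+\frac{2(s-1)}s\Bigr]\rx(s)\,\dd s=J .
  $$
  Finally, $V$ is a function of $\sigma$ and $(Z_t,\,t\le\sigma^2)$. By
  the data processing inequality, the independence of $\sigma$, and
  \eqref{eq:immse},
  $$
  I(\vartheta;V)\le\mean\,i(\sigma)
  =i(1)+\int_1^\infty i'(s)\,\frac{\dd s}s=i(1)+J .
  $$
  The left hand side in the lemma is therefore at most
  $i(1)+(1+\kappa/2)J\le(2+\kappa)[i(1)+J/2]$. Apply \eqref{eq:area}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare2}]
  The graph of $f$ over $\{f<\infty\}$ has a countable dense subset. As
  $F$ is continuous in $\theta$, the supremum in \eqref{eq:compare} may be
  taken over a countable set that does not depend on $y$. By monotone
  convergence, it suffices to treat a finite set $T$ on which $f$ is
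  finite. Put
  $$
  M(y)=\max_{\theta\in T}\{F(\theta,y)-(2+\kappa)f(\theta)\},\qquad
  S=\int e^M\dd\mu .
  $$
  Taking $v=\theta$ in \eqref{eq:parabola} gives $F\le G$, so $S<\infty$.
  We may assume $S>0$. Let $Y$ have density $q=e^M/S$, and let $\vartheta$
  be the first maximizer in the definition of $M(Y)$.

  Take $V$ from Lemma \ref{lemma:round}. Let $\pi$ be its law and
  $\rho_\theta$ its conditional law given $\vartheta=\theta$. Define
  $$
  c(\theta)=\KL(\rho_\theta,\pi)+\frac\kappa2\int|v-\theta|^2\rho_\theta(\dd v),
  \qquad \bar q(y)=\int e^{G(v,y)}\pi(\dd v).
  $$
  By Tonelli's theorem, $\int\bar q\,\dd\mu\le1$. Fix $y$ and a value
  $\theta$ of $\vartheta$, and let $L(v)$ be the right hand side of
  \eqref{eq:parabola}. Since $\rho_\theta$ has mean $\theta$, Jensen's
  inequality gives
  $$
  \ln\bar q(y)\ge\ln\int e^L\dd\pi\ge\int L\,\dd\rho_\theta-\KL(\rho_\theta,\pi)
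  =F(\theta,y)-c(\theta).
  $$
  Consequently, w.p.~1,
  $$
  \ln S=M(Y)-\ln q(Y)\le\ln\frac{\bar q(Y)}{q(Y)}+c(\vartheta)-(2+\kappa)f(\vartheta).
  $$
  The first term on the right has mean at most $\ln\int\bar q\,\dd\mu\le0$.
  Also $\mean c(\vartheta)=I(\vartheta;V)+\kappa\mean|V-\vartheta|^2/2$.
  Lemma \ref{lemma:round} now yields $\ln S\le(2+\kappa)\ln W(f)$.
\end{proof}

\section{Likelihoods with bounded curvature}\label{sec:lik}

Let $P_\theta$, $\theta\in\Reals^d$, be probability laws on $\cY$ with
positive densities $p_\theta$ with respect to $\mu$.

\begin{assumption}\label{a:smooth}
  The family is smooth, that is,
  $\theta\mapsto\ln p_\theta(y)+|\theta|^2/2$ is convex for each $y$.
\end{assumption}

By the next lemma, it is enough to check this for the complete data.

\begin{lemma}\label{lemma:hide}
  The image of a smooth family under any Markov kernel that does not
  depend on $\theta$ is a smooth family.
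\end{lemma}

Theorem \ref{thm:compare} with $F=\ln p_\theta(y)$ and $\kappa=1$ bounds
the Shtarkov integral, whose logarithm is the minimax regret under
logarithmic loss \cite{shtarkov}.

\begin{cor}\label{cor:regret}
  Under Assumption \ref{a:smooth},
  $\int\sup_{\theta\in K}p_\theta\,\dd\mu\le W(K)^3$ for every nonempty
  $K\subset\Reals^d$.
\end{cor}

The Gaussian location family is smooth and has Shtarkov integral $W(K)$.
So, up to a factor of 3, it has the largest regret of all smooth families
on every $K$. Some factor is needed. For
$p_\theta(y)=e^{\theta y}/(2\cosh\theta)$, $y=\pm1$, and $K=\{-a,a\}$, the
ratio of the two regrets tends to $\sqrt{\pi/2}$ as $a\downarrow0$.

Now let the data $Y$ have an arbitrary law $P_*$ with density $p_*$, not
necessarily in the family. Write
$$
\ell(\theta)=\ln\frac{p_\theta(Y)}{p_*(Y)},\qquad
\Bh(\theta)=\Bh(P_*,P_\theta).
$$

\begin{theorem}[Uniform likelihood inequality]\label{thm:lik}
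  Under Assumption \ref{a:smooth}, let $f$ be any penalty and
  $\Xi=\sup_\theta\{\ell(\theta)+\Bh(\theta)-5f(\theta)\}$. Then
  \begin{equation}\label{eq:lik}
    \mean e^{2\Xi/3}\le W(f)^{10/3}.
  \end{equation}
  Hence $\mean\Xi\le5\ln W(f)$, and $\Xi\le5\ln W(f)+3t/2$ w.p.\ at least
  $1-e^{-t}$ for each $t>0$. If $\est\theta$ minimizes
  $-\ln p_\theta(Y)+5f(\theta)$, then
  \begin{equation}\label{eq:oracle}
    \mean\Bh(\est\theta)\le
    \inf_\theta\bigl\{\KL(P_*,P_\theta)+5f(\theta)\bigr\}+5\ln W(f).
  \end{equation}
\end{theorem}

Thus a penalty needs to be examined only in the Gaussian location model.
Five times the same penalty then works in every smooth family, however the
data are hidden.

The theorem also gives local rates. Suppose $P_*=P_{\theta_*}$ with
$\theta_*\in K$, and $\Bh(\theta)\ge c|\theta-\theta_*|^2$ on $K$ for some
$c>0$. Take $f=c|\theta-\theta_*|^2/10$ on $K$ and $f=\infty$ elsewhere,
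and use Lemma \ref{lemma:wills}. Then w.p.\ at least $1-e^{-t}$, every
$\theta\in K$ with $p_\theta(Y)\ge p_{\theta_*}(Y)$ satisfies
$$
c|\theta-\theta_*|^2\le
10\,\mean\sup_{v\in K}\Bigl\{\ip{\xi,v-\theta_*}-\frac c{10}|v-\theta_*|^2\Bigr\}+3t .
$$

Without a lower bound on $\Bh$, the worst case can be determined for every
compact set.

\begin{theorem}[Worst-case risk]\label{thm:worst}
  Let $K\subset\Reals^d$ be nonempty and compact, and let
  $R=\min\{\ln W(K),\mathrm{diam}(K)^2\}$. Let $\est\theta$ be any
  maximizer of the likelihood over $K$.
  \begin{itemize}
  \item[1)] For every smooth family and every $\theta_*\in K$, if
    $P_*=P_{\theta_*}$ then $\mean\Bh(\est\theta)\le5R$.
  \item[2)] There are a point $\theta_*\in K$ and a Markov kernel with the
    following property. If $P_\theta$ is the image of $N(\theta,I)$ under
    the kernel and $P_*=P_{\theta_*}$, then
    $\Bh(\est\theta)\ge R/128-2$ w.p.\ at least $0.9$.
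  \end{itemize}
\end{theorem}

The family in part 2) is smooth by Lemma \ref{lemma:hide}.

\subsection{Proof of Theorem \ref{thm:lik}}

For $\theta,v\in\Reals^d$, put $\theta'=2v-\theta$, so that $v$ is the
midpoint of $\theta$ and $\theta'$. Assumption \ref{a:smooth} gives
\begin{equation}\label{eq:mid}
  p_v\le\sqrt{p_\theta\,p_{\theta'}}\;e^{|v-\theta|^2/2}.
\end{equation}
Integrating, we get
\begin{equation}\label{eq:B-up}
  \Bh(P_\theta,P_{\theta'})\le|\theta-\theta'|^2/8,\qquad
  \text{all }\theta,\theta'.
\end{equation}
In particular, $\theta\mapsto\sqrt{p_\theta}$ is continuous in $L^2(\mu)$,
and so $\Bh(\theta)$ is continuous.

Let $a(v)=\int p_*^{1/3}p_v^{2/3}\dd\mu\in(0,1]$ and
$G(v)=\frac23\ell(v)-\ln a(v)$. Then $\mean e^{G(v)}=1$. By
\eqref{eq:mid} and H\"older's inequality,
$$
a(v)\le e^{|v-\theta|^2/3}\int(p_*p_\theta)^{1/3}p_{\theta'}^{1/3}\,\dd\mu
\le\exp\Bigl\{\frac13|v-\theta|^2-\frac23\Bh(\theta)\Bigr\}.
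$$
By Assumption \ref{a:smooth}, for each $\theta$ and each value of $Y$
there is a vector $g$ with
$\ell(v)\ge\ell(\theta)+\ip{g,v-\theta}-|v-\theta|^2/2$ for all $v$.
Therefore
$$
G(v)\ge\frac23[\ell(\theta)+\Bh(\theta)]+\frac23\ip{g,v-\theta}-\frac23|v-\theta|^2 .
$$
Apply Theorem \ref{thm:compare2} on $\{p_*>0\}$ with the measure $P_*$,
with $F=\frac23(\ell+\Bh)$ and $\kappa=4/3$. This gives \eqref{eq:lik}.
The two bounds on $\Xi$ follow from the inequalities of Jensen and Markov.
Finally, for every fixed $\theta$,
$$
\Bh(\est\theta)\le\Xi-\ell(\est\theta)+5f(\est\theta)
\le\Xi-\ell(\theta)+5f(\theta).
$$
Since $-\mean\ell(\theta)=\KL(P_*,P_\theta)$, we obtain \eqref{eq:oracle}.
\qed

\subsection{Proof of Theorem \ref{thm:worst}}

Part 1) follows from \eqref{eq:oracle} and \eqref{eq:B-up}. For part 2)
we may assume $R>256$, since $\Bh\ge0$. The kernel will output a decoy
under $\theta_*$, chosen so that some distant parameter explains it
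better.

\paragraph{\it Step 1.} Let $\varphi_\theta$ be the density of
$N(\theta,2I)$ and $\psi=\max_{\theta\in K}\varphi_\theta$. By a change of
variable, $\int\psi=W(K/\sqrt2)$. Theorem \ref{thm:compare}, applied to
$F(v,z)=\ln\varphi(z-\sqrt2v)$ with $\kappa=2$, gives
$W(K)\le W(K/\sqrt2)^4$. Hence $\int\psi\ge e^{R/4}$.

Let $D=\mathrm{diam}(K)$. Choose $a,b\in K$ with $|a-b|=D$, and put
$u=(b-a)/D$. Let
$$
K_1=\{\theta\in K:\ip{\theta-a,u}\ge D/2\},\qquad
E=\Bigl\{z:\psi(z)=\max_{\theta\in K_1}\varphi_\theta(z)\Bigr\}.
$$
The set $E$ and the corresponding set with $a$ and $b$ exchanged cover
$\Reals^d$. So we may assume that $M:=\int_E\psi\ge e^{R/4}/2$. Put
$$
\theta_*=a,\qquad \nu=\psi\mathbf 1_E/M,\qquad
\delta=2/M\le4e^{-R/4},\qquad \eta=e^{-R/64}.
$$

\paragraph{\it Step 2.} Given the input $X\sim N(\theta,I)$, draw an
independent standard Gaussian vector $\xi'$. Then $X_1=X+\xi'$ and
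$X_2=X-\xi'$ are independent with law $N(\theta,2I)$. If
$\ip{X_1-a,u}\le D/4$, output an independent draw from the density $\nu$.
Otherwise, output $X_2$ w.p.\ $\delta$ and an extra symbol $\dagger$
w.p.\ $1-\delta$. With $m_\theta=\prob_\theta\{\ip{X_1-a,u}\le D/4\}$, the
density of the output is
$$
p_\theta(z)=m_\theta\nu(z)+(1-m_\theta)\delta\varphi_\theta(z),\qquad
p_\theta(\dagger)=(1-m_\theta)(1-\delta).
$$
A $N(0,2)$ variable exceeds $D/4$ w.p.\ at most $e^{-D^2/64}\le\eta$.
Hence $m_a\ge1-\eta$, and $m_\theta\le\eta$ for $\theta\in K_1$.

\paragraph{\it Step 3.} Under $\theta_*$, the output is a point $z\in E$
w.p.\ at least $1-\eta>0.9$. For such $z$, some $\theta\in K_1$ has
$p_\theta(z)\ge(1-\eta)\delta\psi(z)$. On the other hand,
$\nu(z)=\delta\psi(z)/2$, so every $\theta\in K$ has
$p_\theta(z)\le(1-m_\theta/2)\delta\psi(z)$. It follows that
$m_{\est\theta}\le2\eta$. Then $P_*\{\dagger\}\le\eta$ and
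$P_{\est\theta}(\Reals^d)\le2\eta+\delta$. The Cauchy--Schwarz inequality,
applied on $\{\dagger\}$ and on $\Reals^d$, gives
$$
e^{-\Bh(\est\theta)}\le\sqrt\eta+\sqrt{2\eta+\delta}
\le(1+\sqrt2)e^{-R/128}+2e^{-R/8}\le5e^{-R/128}.
$$
As $\ln5<2$, the proof is complete. \qed

\section{Lasso with several linear predictors}\label{sec:reg}

Let $X_1,\ldots,X_N\in\Reals^m$ be fixed covariates, and put
$M_X^2=\max_{h\le m}N^{-1}\sum_iX_{ih}^2$. The parameter is
$u=(u_1,\ldots,u_k)\in\Reals^p$ with $p=km$. The complete data $\omega$
have a positive density $p(\omega\mid t)$ that depends on $u$ only through
the array $t=(X_i\tp u_j)\in\Reals^{Nk}$. We observe $Y$, which is
generated from $\omega$ by a known Markov kernel.

\begin{assumption}\label{a:multi}
  The density $p(\omega\mid t)$ is defined for all $t\in\Reals^{Nk}$. For
  some $\beta>0$, the function
  $t\mapsto\ln p(\omega\mid t)+\beta|t|^2/2$ is convex for each $\omega$.
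\end{assumption}

Write $P_u$ and $p_u$ for the law and density of $Y$. As before, $P_*$ is
the true law, $\ell(u)=\ln[p_u(Y)/p_*(Y)]$ and $\Bh(u)=\Bh(P_*,P_u)$. For
an arbitrary domain $D\subset\Reals^p$, consider
\begin{equation}\label{eq:lasso}
  \est u=\mathop{\arg\min}_{u\in D}\bigl\{-\ln p_u(Y)+\lambda\|u\|_1\bigr\}.
\end{equation}

\begin{theorem}\label{thm:lasso}
  Under Assumption \ref{a:multi}, let
  $\lambda_0=10M_X\sqrt{2\beta N\ln(2km)}$.
  \begin{itemize}
  \item[1)] If $\lambda\ge\lambda_0$, then for any $P_*$,
    $$
    \mean\Bh(\est u)\le\inf_{u\in D}\bigl\{\KL(P_*,P_u)+\lambda\|u\|_1\bigr\}+15/2 .
    $$
  \item[2)] Let $P_*=P_{u^*}$, where $u^*\in D$ has support
    $S\ne\emptyset$, and let $\lambda\ge2\lambda_0$. Suppose that for some
    $\Lambda>0$,
    \begin{equation}\label{eq:compat}
      \Bh(u)\ge\frac\Lambda{|S|}\|(u-u^*)_S\|_1^2
    \end{equation}
    for all $u\in D$ with $\|(u-u^*)_{S^c}\|_1\le4\|(u-u^*)_S\|_1$. Then
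    for $t>0$ and $r=3(5+t)/2$, w.p.\ at least $1-e^{-t}$,
    $$
    \Bh(\est u)+\frac\lambda2\|\est u-u^*\|_1
    \le\max\Bigl\{\frac{7\lambda^2|S|}\Lambda,\ 5r\Bigr\}.
    $$
  \end{itemize}
\end{theorem}

Condition \eqref{eq:compat} plays the role of the eigenvalue and quadratic
growth conditions of \cite{chi}. It is stated for $\Bh$ rather than $\KL$,
which is a stronger requirement. If $\Lambda$ is of order $N$, and
$\beta$, $M_X$ and $t$ are of order one, the choice $\lambda=2\lambda_0$
gives the usual $\ell_1$ error $|S|\sqrt{\ln(km)/N}$. The tuning parameter
involves neither the size of $D$ nor a bound on the score. The proof shows
that part 1) holds for any norm in place of $\|\cdot\|_1$, with
$\lambda_0$ equal to ten times the Gaussian width of the image of its unit
ball under $u\mapsto\sqrt\beta\,t$.

\begin{example}\rm
  In a mixture of $n$ regression experts there are $k=2n$ predictors. A
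  hidden label $Z_i$ equals $j\le n$ with probability proportional to
  $e^{t_{ij}}$, and $Y_i\sim N(t_{i,n+Z_i},\sigma^2)$ given the labels,
  with $\sigma$ known. The covariance matrix of a multinomial indicator
  vector has norm at most $1/2$. So Assumption \ref{a:multi} holds for the
  complete data with $\beta=\max(1/2,\sigma^{-2})$, whatever $n$ is.
  Earlier Lasso bounds for such mixtures \cite{sbg,meynet,nguyen} also
  estimate the variances, but they need bounded parameters and extra
  powers of $\ln N$ in $\lambda$.

  If the labels instead form a process with any known law, for example a
  Markov chain, then the assumption holds with $\beta=\sigma^{-2}$. No
  mixing condition is needed. In both models the same $\lambda$ applies if
  the responses are then censored, aggregated or randomly permuted. \qed
\end{example}

\subsection{Proof of Theorem \ref{thm:lasso}}

\paragraph{\it Step 1.} Let $Au=\sqrt\beta\,(X_i\tp u_j)_{i,j}$. By Lemma
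\ref{lemma:hide}, the laws of $Y$ form a smooth family in the parameter
$\theta=\sqrt\beta\,t$. The columns of $A$ have length at most
$M_X\sqrt{\beta N}$. So the standard bound for Gaussian maxima gives
$$
\mean\sup_{\|u\|_1\le1}\ip{\xi,Au}=\mean\|A\tp\xi\|_\infty\le\lambda_0/10 .
$$
We may assume $\lambda_0>0$. Fix $u_0\in\Reals^p$ and let
$$
f(\theta)=\frac{\lambda_0}5\min\{\|u-u_0\|_1:Au=\theta\},
$$
with $f=\infty$ off the range of $A$. The set $\{f\le j\}$ has Gaussian
width at most $j/2$. Split the supremum in $W(f)$ over the sets
$\{j-1\le f\le j\}$ and use Lemma \ref{lemma:wills} to get
$$
W(f)\le\sum_{j\ge1}e^{-(j-1)}e^{j/2}=\frac e{\sqrt e-1}<e^{3/2}.
$$
By Theorem \ref{thm:lik}, the variable
\begin{equation}\label{eq:Xi}
  \Xi(u_0)=\sup_u\bigl\{\ell(u)+\Bh(u)-\lambda_0\|u-u_0\|_1\bigr\}
\end{equation}
has mean at most $15/2$, and $\Xi(u_0)\le r$ w.p.\ at least $1-e^{-t}$.

\paragraph{\it Step 2.} For every $u\in D$,
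$$
\Bh(\est u)\le\Xi(0)-\ell(\est u)+\lambda\|\est u\|_1
\le\Xi(0)-\ell(u)+\lambda\|u\|_1 .
$$
Taking expectations proves part 1).

For part 2), assume $\Xi(u^*)\le r$ and put $v=\est u-u^*$. As
$\ell(u^*)=0$, the definition of $\est u$ gives
$-\ell(\est u)\le\lambda(\|v_S\|_1-\|v_{S^c}\|_1)$. Since
$\lambda_0\le\lambda/2$, it follows that
$$
Q:=\Bh(\est u)+\frac\lambda2\|v\|_1\le2\lambda\|v_S\|_1+r .
$$
If $\lambda\|v_S\|_1\le2r$, then $Q\le5r$. Otherwise
$Q\le\frac52\lambda\|v_S\|_1$, which implies
$\|v_{S^c}\|_1\le4\|v_S\|_1$. Then \eqref{eq:compat} gives
$Q\le\frac52\lambda\sqrt{|S|Q/\Lambda}$, and so
$Q\le7\lambda^2|S|/\Lambda$. \qed

\section{Hidden covariates}\label{sec:hidden}

In the second model of \cite{chi}, the covariates themselves are hidden
and their law depends on the parameter $u\in\Reals^p$. The observations
$Y_1,\ldots,Y_N$ are independent, and $Y_i$ is modeled by the density
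$$
p_{i,u}(y)=\frac1{Z_i(u)}\int g_i(x_i(z)\tp u)\,k_i(z,y)\,\mu_i(\dd z).
$$
Here $x_i$, $g_i>0$ and $k_i\ge0$ are known, and $Z_i(u)\in(0,\infty)$ is
the normalizing constant. We discard the points $y$ where this density
vanishes; they do not depend on $u$.

\begin{assumption}\label{a:hidden}
  There are $M_X,F_1>0$ and $F_2\ge0$ such that, for all $i$ and $z$,
  $\|x_i(z)\|_\infty\le M_X$, and $(\ln g_i)'$ exists, is bounded in
  absolute value by $F_1$, and is $F_2$-Lipschitz.
\end{assumption}

This is weaker than the assumption of \cite{chi}, which requires $g_i$ to
be bounded above and away from zero. It includes all exponential tilts,
for which $g_i(t)=e^t$.

The Hessian of the log-likelihood can now have norm of order $Np$, so
Theorem \ref{thm:lik} would lose a factor depending on $p$. Along each
coordinate, however, the curvature is at most $N\beta$, where
$$
\beta=(F_1^2+2F_2)M_X^2 .
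$$
For the $\ell_1$ penalty this is enough. We replace Lemma
\ref{lemma:round} by random rounding to a grid, in the manner of
\cite{bhll}, and observe that the argument survives integration over the
hidden variables.

Let the $Y_i$ be independent with arbitrary densities $p_{i,*}$, and put
$$
\ell(u)=\sum_{i\le N}\ln\frac{p_{i,u}(Y_i)}{p_{i,*}(Y_i)},\qquad
\He(u)=\sum_{i\le N}h^2(P_{i,*},P_{i,u}).
$$

\begin{theorem}\label{thm:hidden}
  Under Assumption \ref{a:hidden}, let
  $\lambda_0=\sqrt{8\beta N\ln(2p+1)}$. For every $u_0\in\Reals^p$,
  \begin{equation}\label{eq:hidden}
    \mean\exp\Bigl\{\frac12\sup_{u\in\Reals^p}
    \bigl[\ell(u)+\He(u)-\lambda_0\|u-u_0\|_1\bigr]\Bigr\}\le e .
  \end{equation}
  Consequently, both parts of Theorem \ref{thm:lasso} hold for the
  estimator \eqref{eq:lasso} in this model, with this $\lambda_0$, with
  $\He$ in place of $\Bh$, with $2$ in place of $15/2$, and with $r=2+2t$.
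\end{theorem}

In \cite[Theorem 5.1]{chi}, the corresponding coefficient grows with the
radius of $D$ and with $\sup g_i/\inf g_i$. Neither quantity appears here,
and $D=\Reals^p$ is allowed.

\subsection{Proof of Theorem \ref{thm:hidden}}

Let $e_1,\ldots,e_p$ be the standard basis of $\Reals^p$.

\begin{lemma}\label{lemma:coord}
  For all $i$, $j$, $u$ and $y$ there is $s\in\Reals$ such that
  $$
  \ln p_{i,u+ae_j}(y)\ge\ln p_{i,u}(y)+as-\beta a^2/2,\qquad
  \text{all } a\in\Reals .
  $$
\end{lemma}

Put $\gamma=\ln(2p+1)$ and $\delta=\sqrt{2\gamma/(N\beta)}$, and define
$$
\Sigma=\sum_{v\in u_0+\delta\mathbb Z^p}
\exp\bigl\{\ell(v)/2+\He(v)-\gamma\|v-u_0\|_1/\delta\bigr\}.
$$
By independence,
$\mean e^{\ell(v)/2}=\prod_i[1-h^2(P_{i,*},P_{i,v})]\le e^{-\He(v)}$.
Therefore
$$
\mean\Sigma\le\Bigl(\frac{1+e^{-\gamma}}{1-e^{-\gamma}}\Bigr)^p=(1+1/p)^p\le e .
$$

Fix $u$ and let $n=\|u-u_0\|_1$. Round the coordinates of $u$
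independently to adjacent points of the grid $u_0+\delta\mathbb Z^p$,
without bias. Call the result $V$, and write $\mean_V$ for expectation
over the rounding. Then
$$
\mean_V\|V-u_0\|_1=n,\qquad \mean_V(V_j-u_j)^2\le\delta|u_j-u_{0j}| .
$$
Replace the coordinates of $u$ by those of $V$ one at a time, applying
Lemma \ref{lemma:coord} at each step. The linear terms have mean zero, so
for all $i$ and $y$,
\begin{equation}\label{eq:round}
  \mean_V\ln p_{i,V}(y)\ge\ln p_{i,u}(y)-\beta\delta n/2 .
\end{equation}
Thus $\mean_V\ell(V)\ge\ell(u)-N\beta\delta n/2$. Integrating
\eqref{eq:round} against $p_{i,u}$ gives
$\mean_V\KL(P_{i,u},P_{i,V})\le\beta\delta n/2$, and hence
$\mean_Vh^2(P_{i,u},P_{i,V})\le\beta\delta n/4$. By the triangle
inequality for $h$,
$$
\mean_V\He(V)\ge\He(u)/2-N\beta\delta n/4 .
$$
Each exponent in $\Sigma$ is at most $\ln\Sigma$. Averaging over $V$,
$$
\ln\Sigma\ge\frac12[\ell(u)+\He(u)]-\Bigl(\frac{N\beta\delta}2+\frac\gamma\delta\Bigr)n
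=\frac12\bigl[\ell(u)+\He(u)-\lambda_0n\bigr].
$$
As $u$ was arbitrary, \eqref{eq:hidden} follows. So the analogue of
\eqref{eq:Xi} has mean at most $2$, and it is at most $2+2t$ w.p.\ at
least $1-e^{-t}$. Step 2 of the proof of Theorem \ref{thm:lasso} uses
only these two bounds and the nonnegativity of the divergence, and it
gives the remaining assertions. \qed

\section*{Appendix: proofs of auxiliary lemmas}

\begin{proof}[Proof of Lemma \ref{lemma:wills}]
  By monotone convergence, we may assume that $f$ is finite only on a
  finite set. Let $\chi(x)=\max_\theta\{\ip{x,\theta}-f(\theta)\}$ and
  $\tilde\chi(x)=\inf_z\{\chi(z)+|x-z|^2/2\}$. The Gaussian infimum
  convolution inequality \cite{bg} states that
  $\mean e^{\tilde\chi(\xi)}\le e^{\mean\chi(\xi)}$ for Lipschitz $\chi$.
  For each $\theta$,
  $$
  \tilde\chi(x)\ge\inf_z\bigl\{\ip{z,\theta}+|x-z|^2/2\bigr\}-f(\theta)
  =\ip{x,\theta}-|\theta|^2/2-f(\theta).
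  $$
  Hence $W(f)\le\mean e^{\tilde\chi(\xi)}\le e^{\mean\chi(\xi)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:hide}]
  Let $Y'$ be the output of the kernel with input $Y$. Under $\theta=0$,
  let $\mu'$ be the law of $Y'$ and let $Q(\dd y\mid y')$ be a regular
  conditional law of $Y$ given $Y'$. Under $P_\theta$, the density of $Y'$
  with respect to $\mu'$ is
  $$
  p'_\theta(y')=\int\frac{p_\theta(y)}{p_0(y)}\,Q(\dd y\mid y')\in(0,\infty].
  $$
  By H\"older's inequality, a mixture of log-convex functions is
  log-convex. So $\ln p'_\theta(y')+|\theta|^2/2$ is convex in $\theta$.
  For $\mu'$-almost every $y'$ it is finite on $\mathbb Q^d$, and hence on
  $\Reals^d$ by convexity. Discard the remaining null set.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:coord}]
  Drop the index $i$. Let $\mean_u$ denote expectation under the joint law
  of the hidden variable and $Y$ at the parameter $u$, and let $x$ be the
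  hidden covariate vector. Put
  $$
  L=\ln g(x\tp u+ax_j)-\ln g(x\tp u),\qquad b=(\ln g)'(x\tp u)\,x_j .
  $$
  By Assumption \ref{a:hidden}, $|L-ab|\le F_2M_X^2a^2/2$ and
  $|b|\le F_1M_X$. Moreover,
  $$
  \frac{p_{u+ae_j}(y)}{p_u(y)}=\frac{\mean_u(e^L\mid Y=y)}{\mean_ue^L}.
  $$
  By Jensen's inequality, the logarithm of the numerator is at least
  $a\,\mean_u(b\mid Y=y)-F_2M_X^2a^2/2$. By Hoeffding's lemma, the
  logarithm of the denominator is at most
  $a\,\mean_ub+(F_1^2+F_2)M_X^2a^2/2$. The lemma follows with
  $s=\mean_u(b\mid Y=y)-\mean_ub$.
\end{proof}

\end{document}
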